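\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{mainthrm}[thrm]{Main Theorem}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\fu}{\overline{f}}
\newcommand{\fl}{\underline{f}}
\newcommand{\Orb}{\mathscr{O}_{Q,p,m,r}}

\begin{document}

\title[Distribution of Cantor series orbits]{A short proof of the Airey--Mance theorem on the distribution of Cantor series orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Airey and B. Mance showed that the upper and lower distribution functions of a Cantor series orbit can be prescribed along polynomial subsequences, and along all arithmetic progressions within them, on a set of full Hausdorff dimension. We give a short self-contained proof of this theorem and of its effective version. The proof needs only a necessary condition on the polynomials, and no computable rate of growth for the bases.
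\end{abstract}

\maketitle

\section{Introduction}

We will give a short proof of the main theorem of D. Airey and B. Mance \cite{AM}, under weaker hypotheses. We begin with the definitions needed to state it, then discuss earlier work and three applications. The proof is in Section~\ref{sec:main} and quotes no outside theorem.

A \textbf{basic sequence} is a sequence $Q=\{q_n\}_{n=1}^\infty$ of integers $q_n\ge 2$. It is \textbf{infinite in limit} if $q_n\to\infty$. As G. Cantor \cite{Cantor} observed, each $x\in[0,1)$ can be written in exactly one way as
\[
x=\sum_{n=1}^\infty\frac{E_n(x)}{q_1\cdots q_n}
\]
with digits $E_n(x)\in\{0,\dots,q_n-1\}$ that differ from $q_n-1$ for infinitely many $n$. Let $T_{Q,n}(x)$ be the fractional part of $q_1\cdots q_nx$. Then
\begin{equation}\label{eq:digit}
\frac{E_{n+1}(x)}{q_{n+1}}\le T_{Q,n}(x)<\frac{E_{n+1}(x)+1}{q_{n+1}}.
\end{equation}

By an \textbf{adf} (asymptotic distribution function) we mean any non-decreasing $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$. No continuity is assumed, even from one side. The \textbf{upper} and \textbf{lower adfs} of a sequence $\{x_n\}$ in $[0,1)$ are the functions of $t\in[0,1]$ given by the upper and lower limits of $\#\{n<N:x_n<t\}/N$ as $N\to\infty$.

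\begin{definition}
Adfs $f_{m,r}$, indexed by the integers $0\le r<m$, form a \textbf{linear family} if
\begin{equation}\label{eq:linear}
f_{m,r}=\frac1d\sum_{i=0}^{d-1}f_{md,mi+r}\qquad\text{for every }d\in\N.
\end{equation}
\end{definition}

Throughout, $P\subseteq\mathbb{Z}[X]$ is a non-empty set of non-constant polynomials with positive leading coefficients. For $p\in P$ put
\[
\Orb(x)=\{T_{Q,p(mn+r)}(x)\}_{n=0}^\infty,
\]
omitting the finitely many terms with $p(mn+r)<0$. The letter $F$ denotes a choice, for each $p\in P$, of two linear families $\{\fu_{p,m,r}\}$ and $\{\fl_{p,m,r}\}$ with $\fl_{p,m,r}\le\fu_{p,m,r}$. Let $\Phi_{Q,P,F}$ be the set of $x\in[0,1)$ such that $\Orb(x)$ has upper adf $\fu_{p,m,r}$ and lower adf $\fl_{p,m,r}$ for all $p\in P$ and $0\le r<m$.

\begin{definition}
The set $P$ is \textbf{weakly sparse} if any two distinct $p,q\in P$ of the same degree $d$ satisfy
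\begin{equation}\label{eq:sparse}
\#\big(p(\N)\cap q(\N)\cap[1,N]\big)=o(N^{1/d}).
\end{equation}
\end{definition}

In \cite{AM} the set $P$ is assumed to be \emph{sparsely intersecting}. This requires, for distinct $p,q\in P$, that the common values in $[s,N]$ make up a vanishing proportion of the values in $[s,N]$ of at least one of the two polynomials as $N-s\to\infty$. Taking $s=1$ gives \eqref{eq:sparse}, since a polynomial of degree $d$ has $O(N^{1/d})$ values in $[1,N]$. So sparsely intersecting sets are weakly sparse.

\begin{definition}
A \textbf{test sequence} for an adf $f$ is a sequence in $[0,1]$ whose terms include all rationals in $[0,1]$ and all discontinuities of $f$. The pair $(P,F)$ is \textbf{effective} if $P$ is computably enumerable and the functions in $F$ have test sequences with the following property. A single algorithm, given $i$ and the label of a function $f$ in $F$ (that is, $p,m,r$ and ``upper'' or ``lower''), computes the $i$th test point $t$ of $f$ and the value $f(t)$ to any requested accuracy.
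\end{definition}

Every adf has a test sequence, since it has only countably many discontinuities. The pair $(P,F)$ is effective when $P$ and $F$ are \emph{explicit} in the sense of \cite{AM}, with the computability there understood to be uniform in the indices. Some uniformity must be intended, since the assertion in \cite{AM} is false without it; see the appendix.

\begin{mainthrm}\label{thm:main}
Let $Q$ be infinite in limit, let $P$ be weakly sparse, and let $F$ be as above. There are integers $0\le\alpha(n)<\beta(n)<q_n$ such that
\begin{equation}\label{eq:box}
\Phi'=\{x\in[0,1):\alpha(n)\le E_n(x)\le\beta(n)\text{ for all }n\ge1\}
\end{equation}
has Hausdorff dimension $1$ and is contained in $\Phi_{Q,P,F}$. In particular,
\[
\dimh\Phi_{Q,P,F}=1.
\]
If $Q$ is computable and $(P,F)$ is effective, then $\{\alpha(n)\}$ and $\{\beta(n)\}$ can be chosen computable.
\end{mainthrm}

This contains both parts of the main theorem of \cite{AM}. The effective part there has three further hypotheses, which we do not need: a computable rate for $q_n\to\infty$, a computable rate in the sparseness condition, and computability of the inverses of the adfs.

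The only earlier proof we know is the one in \cite{AM}. It approximates each adf by continuous ones and follows one-sided discrepancies through stages whose lengths depend recursively on $Q$, $P$ and $F$. It also uses the theorem of D. Feng, Z. Wen and J. Wu \cite{FWW} on Moran sets and a Diophantine bound of S. Tengely \cite{Tengely}.

Our proof treats the three sets of data separately.
\begin{enumerate}
\item Discarding a set of arguments of density zero from each polynomial makes their value sets disjoint. This step involves only $P$.
\item For one polynomial, the required distribution is obtained by repeating a single block between positions $(k!)^2$ and $((k+1)!)^2$, for each $k$. This step involves only $F$.
\item The distribution of an arbitrary sequence can be copied by the orbits of a set of dimension $1$. This is the only step that involves $Q$.
\end{enumerate}

Several ingredients are taken from \cite{AM}: blocks of length $k\cdot k!$ made from quantiles, alternation between the upper and lower families, precedence for sparser polynomials, and confinement of each digit to an interval. Sequences with a given adf were constructed by J. G. van der Corput \cite{Corput}; see also \cite{KuN}. What we add is the separation above, together with the rules in Lemmas~\ref{lem:disjoint} and~\ref{lem:shadow}. These rules need no rates of convergence, and so the stage lengths can be fixed in advance.

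\subsection{Application I: Copying the distribution of a given sequence}

Dimension results for orbits that approach a fixed point go back at least to P. Erd\H{o}s and S. J. Taylor \cite{ET}. For Cantor series, Y. Wang, Z. Wen and L. Xi \cite{WWX} prescribed the accumulation points of $E_n(x)/q_n$ on a set of dimension $1$. The construction closest to our third step is that of D. Airey and B. Mance in \cite{AM2}, where $E_n(x)/q_n$ is kept near the $n$th term of a given sequence. Nearness alone does not determine the value of an adf at a jump. We will also control on which side of the jump the orbit falls, and this gives the following.

\begin{thrm}\label{thm:transfer}
Let $Q$ be infinite in limit, let $\{y_n\}$ be a sequence in $[0,1)$, and let $\mathscr A$ be a countable family of infinite subsets of $\N$. There is a set of Hausdorff dimension $1$ on which, for every $A\in\mathscr A$, the sequence $\{T_{Q,n}(x)\}_{n\in A}$ has the same upper and lower adfs as $\{y_n\}_{n\in A}$.
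\end{thrm}

\subsection{Application II: The exact condition on the polynomials}

Condition \eqref{eq:sparse} cannot be relaxed.

\begin{thrm}\label{thm:sharp}
Let $Q$ be infinite in limit. Then $\Phi_{Q,P,F}$ is non-empty for every $F$ if and only if $P$ is weakly sparse.
\end{thrm}

\subsection{Application III: Computable examples}

A number $x$ is \textbf{$Q$-distribution normal} if $\{T_{Q,n}(x)\}$ is uniformly distributed. A. A. Beros and K. A. Beros \cite{BB} found a limit computable $Q$ for which no such number is computable. The computable examples in \cite{AM} require a computable rate for $q_n\to\infty$. A computable basic sequence that is infinite in limit need not have one: take $q_n=2+a_n$, where $\{a_n\}$ is a computable enumeration of the halting set without repetition.

\begin{thrm}\label{thm:computable}
If $Q$ is computable and infinite in limit, $P$ is weakly sparse, and $(P,F)$ is effective, then $\Phi_{Q,P,F}$ contains a computable number. In particular, there is a computable $Q$-distribution normal number.
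\end{thrm}

These three theorems are proved in Section~\ref{sec:apps}.

\section{Main theorem and construction}\label{sec:main}

Let $Q$, $P$ and $F$ be as in Main Theorem~\ref{thm:main}. Fix a test sequence for each function in $F$, and let $D$ be the countable set of all their terms. Fix a countable set $Y\subseteq(0,1)\setminus D$ that is dense in $[0,1]$. Disjointness from $D$ will matter only for computability.

\subsection{Separating the polynomial sequences}

\begin{lem}\label{lem:disjoint}
There are sets $B_p\subseteq\N$ of density $1$, for $p\in P$, such that the numbers $p(j)$ with $p\in P$ and $j\in B_p$ are distinct positive integers.
\end{lem}

\begin{proof}
List $P$ without repetition as $p_1,p_2,\dots$, the list being possibly finite, and put $d_i=\deg p_i$. Let $M_i$ be the least positive integer such that $p_i(M_i)\ge2^i$ and $p_i(M_i+X)$ has no negative coefficient. It exists by Taylor's formula. Then $p_i$ is strictly increasing on $[M_i,\infty)$, and $p_i(M_i+j)\ge j^{d_i}$ for $j\ge0$. Hence
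\[
S_i=\{p_i(j):j>M_i\}
\]
has at most $N^{1/d_i}$ elements in $[1,N]$, and has none there unless $i\le\log_2N$.

In particular, an integer $n\in\bigcup_iS_i$ lies in only finitely many $S_i$. Among those indices, award $n$ to the one with the largest $d_i$, breaking ties in favor of the smallest $i$. Let $B_{p_i}$ consist of the $j>M_i$ for which $p_i(j)$ is awarded to $i$. The distinctness is then clear.

Fix $i$. It can lose an element of $S_i$ only to a polynomial of larger degree or to an earlier one of the same degree. By \eqref{eq:sparse}, the number of elements it loses in $[1,N]$ is at most
\[
N^{1/(d_i+1)}\log_2N+\sum_{h<i,\ d_h=d_i}\#\big(S_h\cap S_i\cap[1,N]\big)=o(N^{1/d_i}).
\]
Taking $N=p_i(J)=O(J^{d_i})$ shows that only $o(J)$ integers $j\le J$ lie outside $B_{p_i}$.
\end{proof}

\subsection{Asymptotic distribution functions along arithmetic progressions}

\begin{lem}\label{lem:squeeze}
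If non-decreasing functions $G_k$ on $[0,1]$ converge to an adf $f$ at every term of a test sequence for $f$, then they converge to $f$ at every point.
\end{lem}

\begin{proof}
Any remaining point $t$ lies in $(0,1)$, and $f$ is continuous there. For rationals $a<t<b$ in $[0,1]$ we have $f(a)\le\liminf G_k(t)\le\limsup G_k(t)\le f(b)$. Let $a,b\to t$.
\end{proof}

For a block $W=(w_0,\dots,w_{L-1})$ and a divisor $m$ of $L$, put
\[
G_{m,r}(W,t)=\frac mL\,\#\{0\le j<L: j\equiv r\ (\mathrm{mod}\ m),\ w_j<t\}.
\]
These functions satisfy \eqref{eq:linear} whenever $md$ divides $L$. Write $L_k=k\cdot k!$.

\begin{lem}\label{lem:block}
Let $\{f_{m,r}\}$ be one of the linear families in $F$, and let $k\in\N$. There is a block $W\in Y^{L_k}$ such that
\begin{equation}\label{eq:block}
|G_{m,r}(W,t)-f_{m,r}(t)|<1/k
\end{equation}
whenever $0\le r<m\le k$ and $t$ is one of the first $k$ test points of $f_{m,r}$.
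\end{lem}

\begin{proof}
Let $Z$ be the finite set consisting of $0$, $1$ and all the test points in question. Write each $0\le j<L_k$ as $j=c\,k!+s$ with $0\le c<k$ and $0\le s<k!$. Since $f_{k!,s}(0)\le c/k<f_{k!,s}(1)$, there are consecutive points $a<b$ of $Z$ with
\[
f_{k!,s}(a)\le c/k<f_{k!,s}(b).
\]
Choose $w_j\in Y\cap(a,b)$. For $t\in Z$ we then have $w_j<t$ if and only if $c<kf_{k!,s}(t)$. Counting the values of $c$ gives
\[
G_{k!,s}(W,t)=\frac{\lceil kf_{k!,s}(t)\rceil}{k},
\]
which differs from $f_{k!,s}(t)$ by less than $1/k$. Average over $s\equiv r\pmod m$ and use \eqref{eq:linear} with $d=k!/m$.
\end{proof}

\begin{lem}\label{lem:sequence}
For each $p\in P$ there is a sequence $\{z_{p,j}\}_{j=0}^\infty$ in $Y$ such that, for all $0\le r<m$, the sequence $\{z_{p,mn+r}\}_{n=0}^\infty$ has upper adf $\fu_{p,m,r}$ and lower adf $\fl_{p,m,r}$.
\end{lem}

\begin{proof}
Let $W_k$ be any block as in Lemma~\ref{lem:block}, for the upper family of $p$ when $k$ is even and for the lower family when $k$ is odd. Put $N_k=(k!)^2$, and note that $L_k$ divides both $N_k$ and $N_{k+1}$. Fill the positions $N_k\le j<N_{k+1}$ with consecutive copies of $W_k$, and let $z_{p,0}$ be a fixed element of $Y$.

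Fix $m$, $r$ and $t\in[0,1]$. For $k\ge m$ put $g_k=G_{m,r}(W_k,t)$. By \eqref{eq:block} and Lemma~\ref{lem:squeeze},
\begin{equation}\label{eq:limits}
g_{2k}\to\fu_{p,m,r}(t)\qquad\text{and}\qquad g_{2k+1}\to\fl_{p,m,r}(t).
\end{equation}
We must find the upper and lower limits of
\[
C(N)=\frac mN\,\#\{0\le j<N:j\equiv r\ (\mathrm{mod}\ m),\ z_{p,j}<t\}.
\]
Let $N_k\le N<N_{k+1}$ with $k>m$. The first $N$ terms consist of $N_{k-1}$ initial terms, then whole copies of $W_{k-1}$ and of $W_k$, and then fewer than $L_k$ further terms. Each copy starts at a multiple of $m$. Since $N_{k-1}+L_k=o(N_k)$, it follows that
\[
C(N)=\frac{N_k}{N}\,g_{k-1}+\Big(1-\frac{N_k}{N}\Big)g_k+o(1).
\]
By \eqref{eq:limits}, every limit point of $C(N)$ lies in $[\fl_{p,m,r}(t),\fu_{p,m,r}(t)]$. Both endpoints are limit points, because $C(N_k)=g_{k-1}+o(1)$.
\end{proof}

\subsection{Digit windows and Hausdorff dimension}

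\begin{lem}\label{lem:shadow}
Let $\{y_n\}_{n=1}^\infty$ be a sequence in $[0,1)$ and $\{t_i\}_{i=1}^\infty$ a sequence in $[0,1]$. There are integers $0\le\alpha(n)<\beta(n)<q_n$ such that the set $\Phi'$ in \eqref{eq:box} has Hausdorff dimension $1$ and, for each $i$ and all sufficiently large $n$,
\begin{equation}\label{eq:side}
T_{Q,n}(x)<t_i\iff y_n<t_i\qquad\text{for all }x\in\Phi'.
\end{equation}
\end{lem}

\begin{proof}
We will allow $v_n$ consecutive digits in position $n$, where
\[
v_1=q_1,\qquad v_{n+1}=\max\left\{2,\left\lceil\frac{q_{n+1}}{\lfloor\log_2q_n\rfloor}\right\rceil\right\}.
\]
Thus $2\le v_n\le q_n$, $v_n/q_n\to0$, and $q_{n+1}/v_{n+1}\le\log_2q_n$. Put $\alpha(1)=0$ and $\beta(1)=q_1-1$.

\emph{Choice of digits.} For $n\ge1$, a \textbf{window} is an interval
\[
J=\left[\frac{e}{q_{n+1}},\frac{e+v_{n+1}}{q_{n+1}}\right)\subseteq[0,1),\qquad e\in\mathbb{Z}.
\]
Fix rationals $\tau_{i,n}$ with $|\tau_{i,n}-t_i|<1/n$. Say that $J$ \textbf{passes test $i$} if either
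\begin{itemize}
\item $y_n<t_i$ and $J\subseteq(-\infty,\tau_{i,n}-1/n)$, or
\item $y_n\ge t_i$ and $J\subseteq[\tau_{i,n}+1/n,\infty)$.
\end{itemize}
Let $h(n)$ be the largest $h\in\{0,\dots,n\}$ such that some window passes tests $1,\dots,h$. Take the leftmost such window $J$, and put $\alpha(n+1)=e$ and $\beta(n+1)=e+v_{n+1}-1$. By \eqref{eq:digit}, $T_{Q,n}(x)\in J$ for all $x\in\Phi'$. So \eqref{eq:side} holds whenever $i\le h(n)$, and it suffices to show that $h(n)\to\infty$.

Fix $h$. The points $t_1,\dots,t_h$ cut $[0,1)$ into finitely many non-empty intervals $[a,b)$. Let $3\eta$ be the least of their lengths. For all large $n$ we have $n\ge h$, $2/n<\eta$ and $(v_{n+1}+1)/q_{n+1}<\eta$. The middle third of the interval containing $y_n$ then contains a window. This window lies on the same side of each of $t_1,\dots,t_h$ as $y_n$, at a distance greater than $2/n$. It therefore passes the first $h$ tests, and $h(n)\ge h$.

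\emph{Dimension.} Choose digits independently, the $n$th being uniform on the integers in $[\alpha(n),\beta(n)]$. Since $v_n\ge2$, almost surely infinitely many of them differ from $q_n-1$, so they are the digits of a point of $\Phi'$. Let $\mu$ be the law of this point.

Put $\Pi_n=q_1\cdots q_n$ and $\Pi_0=1$, and fix $0<\varepsilon<1$. Since $\log_2q_i\le q_i^\varepsilon$ for all but finitely many $i$, there is a constant $C$ such that
\[
\frac{\Pi_n}{v_1\cdots v_n}\le\prod_{i=1}^{n-1}\log_2q_i\le C\,\Pi_{n-1}^{\varepsilon}\qquad\text{for all }n\ge1.
\]
Let $I$ be an interval of length $0<|I|<1$, and choose $n$ with $1/\Pi_n\le|I|<1/\Pi_{n-1}$. Then $I$ meets at most $|I|\Pi_n+2\le3|I|\Pi_n$ of the intervals $[u/\Pi_n,(u+1)/\Pi_n)$ with $u\in\mathbb{Z}$. Each of these has measure at most $1/(v_1\cdots v_n)$. Hence
\[
\mu(I)\le3C\,|I|\,\Pi_{n-1}^{\varepsilon}\le3C\,|I|^{1-\varepsilon}.
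\]
Every countable cover of $\Phi'$ by such intervals therefore satisfies $\sum|I|^{1-\varepsilon}\ge1/(3C)$. Thus $\dimh\Phi'\ge1-\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Take $B_p$ from Lemma~\ref{lem:disjoint} and $z_{p,j}$ from Lemma~\ref{lem:sequence}. Define
\[
y_{p(j)}=z_{p,j}\qquad(p\in P,\ j\in B_p),
\]
and let all other $y_n$ equal a fixed element of $Y$. By Lemma~\ref{lem:disjoint}, no term is defined twice. Apply Lemma~\ref{lem:shadow} to $\{y_n\}$ and an enumeration $\{t_i\}$ of $D$, in which repetitions are allowed. We obtain a set $\Phi'$ of the form \eqref{eq:box} and of dimension $1$.

Let $x\in\Phi'$, $p\in P$ and $t\in D$. By \eqref{eq:side},
\[
T_{Q,p(j)}(x)<t\iff z_{p,j}<t
\]
for all large $j\in B_p$. The exceptional $j$ have density zero, so they also have relative density zero in every arithmetic progression. By Lemma~\ref{lem:sequence}, the upper and lower adfs of $\Orb(x)$ agree on $D$ with $\fu_{p,m,r}$ and $\fl_{p,m,r}$ respectively. Lemma~\ref{lem:squeeze}, applied to a constant sequence of functions, extends this agreement to $[0,1]$. Hence $x\in\Phi_{Q,P,F}$.

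Now suppose that $Q$ is computable and $(P,F)$ is effective. Use the test sequences provided by that hypothesis, so that $\{t_i\}$ can be taken to be a computable sequence of reals. We check that each choice above can be made by an algorithm.
\begin{enumerate}
\item \emph{The set $Y$.} We use Cantor's diagonal argument. Start with a non-degenerate closed interval in $(0,1)$ with rational endpoints. At step $i$, approximate $t_i$ well enough to find a closed outer third of the current interval that omits $t_i$, and pass to that third. The intervals shrink to a computable point outside $D$. Let $Y$ consist of these points, each named by its starting interval. For $y\in Y$ we can decide whether $y<t_i$ by approximating both numbers, because they are unequal.

\item \emph{The blocks.} By (1), for a block $W$ over $Y$ and a test point $t$, the rational number $G_{m,r}(W,t)$ can be computed exactly. So \eqref{eq:block} is a finite list of strict inequalities between computable reals, and if they all hold this can be confirmed in finite time. Run these checks in parallel over all $W\in Y^{L_k}$, and let $W_k$ be the first block confirmed. The search ends by Lemma~\ref{lem:block}. Thus a name for $z_{p,j}$ is computable from $p$ and $j$.

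\item \emph{The sequence $\{y_n\}$.} The list $p_1,p_2,\dots$ can be taken computable, and then so can the $M_i$. By inspecting the $p_i$ with $i\le\log_2n$, we find the pair $(p,j)$ with $j\in B_p$ and $p(j)=n$, or learn that there is none. Thus a name for $y_n$ is computable from $n$.

\item \emph{The windows.} The numbers $v_n$ and $\tau_{i,n}$ can be computed, and by (1) each test is decidable. For each $n$ there are finitely many windows and $n$ tests. So $\alpha(n+1)$ and $\beta(n+1)$ are found by a finite search.\qedhere
\end{enumerate}
\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\{t_i\}$ be a common test sequence for the upper and lower adfs of the countably many sequences $\{y_n\}_{n\in A}$, and take $\Phi'$ from Lemma~\ref{lem:shadow}. For $x\in\Phi'$, the corresponding adfs agree at every $t_i$ by \eqref{eq:side}. They agree everywhere by Lemma~\ref{lem:squeeze}.
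\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sufficiency follows from Main Theorem~\ref{thm:main}. For necessity, let $p,q\in P$ be distinct and of degree $d$. Let every function attached to $p$ be $\min\{2t,1\}$, and let every other function in $F$ be $\max\{2t-1,0\}$. Take $x\in\Phi_{Q,P,F}$. Only $o(N^{1/d})$ integers $n\in p(\N)\cap[1,N]$ have $T_{Q,n}(x)\ge1/2$, and only $o(N^{1/d})$ integers $n\in q(\N)\cap[1,N]$ have $T_{Q,n}(x)<1/2$. Each common value of $p$ and $q$ in $[1,N]$ is of one of these two kinds, so \eqref{eq:sparse} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computable}]
Take $\{\alpha(n)\}$ from Main Theorem~\ref{thm:main} and put
\[
\xi=\sum_{n=1}^\infty\frac{\alpha(n)}{q_1\cdots q_n}.
\]
Since $\alpha(n)<q_n-1$, these are the digits of $\xi$, and so $\xi\in\Phi'$. The $n$th partial sum is computable and lies within $2^{-n}$ of $\xi$. For the last assertion, take $P=\{X\}$ and let every function in $F$ be the identity.
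\end{proof}

\section*{Appendix}

The definition of an explicit family in \cite{AM} asks that certain real numbers be computable. They are the values of each adf $f$ at rationals, the numbers $\inf f^{-1}(u)$ for rational $u$, and the discontinuities of $f$ together with its values there. We show that it is not enough for each of these numbers to be computable separately.

There are uncountably many increasing homeomorphisms $f$ of $[0,1]$ that map the rationals onto the rationals. Indeed, on each interval $[1/(n+1),1/n]$ we may choose independently between the identity and another increasing piecewise linear bijection of that interval with rational vertices. Take $q_n=n+1$ and $P=\{X\}$, and let every function in $F$ equal $f$. There are no discontinuities, and all the numbers listed above are rational, hence computable. Different choices of $f$ give disjoint sets $\Phi_{Q,P,F}$. But only countably many sets of the form \eqref{eq:box} have computable $\alpha$ and $\beta$. So for some $f$, no non-empty set of this kind lies in $\Phi_{Q,P,F}$.

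We therefore read the definition as providing algorithms that list $P$ and compute these numbers from their indices. Interleaving the rationals with the listed discontinuities of each function then gives test sequences that make $(P,F)$ effective.

\end{document}
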